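# A short proof of the Ringel–Zhang theorem on invariant subspaces and preprojective algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ringel and Zhang proved that two quotients of the category of invariant subspaces of nilpotent operators are equivalent to the module category of a preprojective algebra of type $\mathbb A$. We give a short, self-contained proof. A single explicit functor turns an invariant subspace into a submodule $N$ of a projective module $P$ over the preprojective algebra. The two equivalences are then given by $N$ and by $P/N$. The only theorems used are the Jordan normal form and the Krull–Schmidt theorem.

## 1. Introduction

Fix a field $k$ and an integer $n\ge 1$. All modules are finite-dimensional. Put $\Lambda=k[x]/(x^n)$ and $[i]=k[x]/(x^i)$ for $0\le i\le n$. Let $\Pi=\Pi_{n-1}$ be the preprojective algebra of type $\mathbb A_{n-1}$.

The objects of $\mathcal S(n)$ are the pairs $(X,Y)$, where $Y$ is a $\Lambda$-module and $X\subseteq Y$ is a submodule. A morphism $(X,Y)\to(X',Y')$ is a homomorphism $f\colon Y\to Y'$ with $f(X)\subseteq X'$. Among the nonzero pairs $([i],[j])$ with $0\le i\le j\le n$, let

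$$\mathcal U=\{([i],[j]) : i=j\text{ or }j=n\},\qquad \mathcal V=\{([i],[j]) : i=j\text{ or }i=0\}.$$

For a class $\mathcal K$ of objects of an additive category $\mathcal A$, write $\mathcal A/\mathcal K$ for the quotient by the morphisms that factor through finite direct sums of objects of $\mathcal K$.

**Theorem 1** (Ringel–Zhang [RZ, Theorem 1]). *The categories $\mathcal S(n)/\mathcal U$ and $\mathcal S(n)/\mathcal V$ are both equivalent to $\operatorname{mod}\Pi$. In particular, they are abelian with enough projectives. The indecomposable projective objects of $\mathcal S(n)/\mathcal U$ are the $([0],[j])$ with $1\le j\le n-1$. Those of $\mathcal S(n)/\mathcal V$ are the $([i],[n])$ with $1\le i\le n-1$.*

### Known proofs

Ringel and Zhang use two functors, one due to Li and Zhang [LZ] and one to Auslander and Reiten [AR]. Their proof passes through a triangular matrix algebra and the Auslander algebra of $\Lambda$. It uses the quasi-hereditary structure, the characteristic tilting module and the dominant dimension of the latter. Eiríksson [E] extended the theorem to representation-finite self-injective algebras, using a recollement and a tilting–cotilting module.

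The simplest previous proof that I know is Lin's [L, Theorem 1.2 and Corollary 1.3], which works in any Frobenius category. Lin describes finitely presented functors as a quotient of a morphism category. He applies this to the stable category, using $Y\to Y/X$ for one equivalence and $X\to Y$ for the other. Relative and higher versions appear in [H] and [AHS].

All these arguments end at modules over the stable Auslander algebra or the stable category. To reach $\Pi$ one needs a further result, the identification of the stable Auslander algebra of $\Lambda$ with $\Pi$. Ringel and Zhang quote this from Dlab and Ringel [DR].

### What is new

We derive both halves of Theorem 1 from one finer statement. Let $\mathcal P$ be the category of pairs $(N,P)$, where $P$ is a projective $\Pi$-module and $N\subseteq P$ is any submodule. Morphisms are defined as in $\mathcal S(n)$. Put

$$\mathcal W=\mathcal U\cap\mathcal V=\{([1],[1]),\dots,([n],[n]),\ ([0],[n])\}.$$

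**Theorem A.** *There is an equivalence $\mathcal S(n)/\mathcal W\simeq\mathcal P$ under which*

$$([i],[n])\mapsto(0,P_{n-i}),\qquad ([0],[i])\mapsto(P_i,P_i)\qquad(1\le i\le n-1),$$

*where $P_1,\dots,P_{n-1}$ are the indecomposable projective $\Pi$-modules.*

I have not seen Theorem A stated before. It simplifies the proof in three ways.

1. **One argument gives both equivalences.** Once in $\mathcal P$, one only has to take the submodule or the quotient.
2. **Only $\Lambda$-modules and $\Pi$-modules occur.** We need no Auslander algebra, stable category, functor category or tilting module. We record only the image of a map between projectives, so we never compare projective presentations.
3. **The link with $\Pi$ is proved here.** Viewing $\Pi$-modules as graded modules over a commutative polynomial ring reduces it to listing a rectangle of monomials.

Sections 2–4 contain the whole proof. Section 5 checks that our two functors are those of [RZ], and recovers their index and [RZ, Theorem 2].

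Several ingredients have precedents. The functor $H$ below is the generalized homology of a nilpotent operator, due to Mayer and Kapranov; see [DV]. The facts in Lemma 1 are known; compare [DR]. Lemma 2 is a concrete form of a standard lifting property; compare [L, §3.2]. The exact sequence (3) below appears in [RZ, §7], where it is used to compare the two functors after Theorem 1 has been proved. Our idea is to start from that sequence and regard it as the value of a single functor.

## 2. Two lemmas

The algebra $\Pi$ is given by the quiver $1\rightleftarrows2\rightleftarrows\cdots\rightleftarrows n-1$ with the relation $ab=ba$. Here $a$ is the sum of the rightward arrows and $b$ is the sum of the leftward arrows. So a $\Pi$-module is the same thing as a graded module

$$M=M_1\oplus\dots\oplus M_{n-1}$$

over the polynomial ring $k[a,b]$, where $\deg a=1$ and $\deg b=-1$. Homomorphisms preserve degree.

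For a $\Lambda$-module $Z$ and $0\le j\le n$, put

$$K_jZ=\{z\in Z: x^jz=0\},\qquad (HZ)_j=K_jZ/x^{n-j}Z .$$

Note that $(HZ)_0=(HZ)_n=0$. The identity of $Z$ induces maps $a\colon (HZ)_j\to(HZ)_{j+1}$, and multiplication by $x$ induces maps $b\colon(HZ)_j\to(HZ)_{j-1}$. Both $ab$ and $ba$ are induced by $x$, so they are equal. We obtain an additive functor

$$H\colon\operatorname{mod}\Lambda\to\operatorname{mod}\Pi .$$

It vanishes on free modules, since $K_j\Lambda=x^{n-j}\Lambda$. Recall that, by the Jordan normal form, every $\Lambda$-module is a direct sum of modules $[i]$.

**Lemma 1.**

(a) *The modules $P_i=H[i]$, for $1\le i\le n-1$, are the indecomposable projective $\Pi$-modules. Hence the projective $\Pi$-modules are, up to isomorphism, the modules $HZ$.*

(b) *The functor $H$ is full.*

(c) *Projective $\Pi$-modules are injective. Every $\Pi$-module is a quotient of a projective module and a submodule of a projective module.*

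*Proof.* Let $e\in(P_i)_i$ be the class of $1\in[i]$. The space $(P_i)_j$ has as basis the classes of those $x^s$ for which

$$0\le s<i\qquad\text{and}\qquad i-j\le s<n-j.$$

Put $r=j-i+s$. The second condition then reads $0\le r<n-i$, and the class of $x^s$ in degree $j$ is $a^rb^se$. Also $a^{n-i}e=b^ie=0$, because these elements have degrees $n$ and $0$. Therefore

$$P_i\cong k[a,b]/(a^{n-i},b^i),\quad\text{with the generator $e$ in degree } i. \tag{1}$$

For the same degree reason, $a^{n-i}$ and $b^i$ kill $M_i$ in every $\Pi$-module $M$. So evaluation at $e$ is a natural isomorphism

$$\operatorname{Hom}_\Pi(P_i,M)\cong M_i. \tag{2}$$

(a) By (2), each $P_i$ is projective, and every module is a quotient of a direct sum of modules $P_i$. Each $P_i$ is indecomposable because the ring in (1) is local. Now apply Krull–Schmidt.

(b) By additivity, and since $H[n]=0$, it suffices to treat a map $\varphi\colon H[i]\to HZ$ with $1\le i\le n-1$. Represent $\varphi(e)$ by $z\in K_iZ$, and define $g\colon[i]\to Z$ by $g(1)=z$. Then $Hg$ and $\varphi$ agree on the generator $e$.

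(c) Define a duality $D$ on $\operatorname{mod}\Pi$ by $(DM)_j=\operatorname{Hom}_k(M_{n-j},k)$, with $a$ and $b$ acting by their transposes. Let $\lambda\in DP_i$ take the coefficient of the corner monomial $a^{n-i-1}b^{i-1}e$ in (1). This monomial has degree $n-i$, so $\lambda$ has degree $i$. The elements $a^rb^s\lambda$, for $0\le r<n-i$ and $0\le s<i$, run through the basis dual to the monomial basis. Hence $e\mapsto\lambda$ defines an isomorphism $P_i\cong DP_i$, and $P_i$ is injective. Finally, dualizing a surjection from a projective module onto $DM$ embeds $M$ in a projective module. ∎

**Lemma 2.** *Let $q\colon Y\to Z$ and $g\colon W\to Z$ be maps of $\Lambda$-modules, with $q$ surjective. If $\operatorname{Im}Hg\subseteq\operatorname{Im}Hq$, then $g$ factors through $q$.*

*Proof.* We may lift on each summand of $W$ separately, so let $W=[i]$ with $1\le i\le n$. The hypothesis in degree $i$, which is automatic if $i=n$, gives $g(1)=q(y)+x^{n-i}z$ with $y\in K_iY$ and $z\in Z$. Write $z=q(y')$. The element $y+x^{n-i}y'$ is killed by $x^i$, so $1\mapsto y+x^{n-i}y'$ defines the required lift. ∎

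## 3. Proof of Theorem A

For a pair $(X,Y)$, write $q\colon Y\to Z=Y/X$ for the projection, and use primes for a second pair. A morphism $f\colon(X,Y)\to(X',Y')$ induces $\bar f\colon Z\to Z'$ with $\bar fq=q'f$. Thus $H\bar f$ maps $\operatorname{Im}Hq$ into $\operatorname{Im}Hq'$. By Lemma 1(a) we obtain an additive functor

$$\Phi\colon\mathcal S(n)\to\mathcal P,\qquad \Phi(X,Y)=(\operatorname{Im}Hq,\ HZ),\qquad\Phi(f)=H\bar f.$$

Since $H[n]=0$, it sends $([i],[n])$ to $(0,P_{n-i})$. It sends $([0],[i])$ to $(P_i,P_i)$. We show that $\Phi$ is dense and full, and that its kernel is the ideal generated by $\mathcal W$.

**Dense.** Given $(N,P)$, choose a map from a projective module to $P$ with image $N$. By Lemma 1(a) and (b), we may assume that this map is $Hg\colon HW\to HZ$ for some $g\colon W\to Z$. Choose a surjection $p\colon L\to Z$ with $L$ free. Then $q=(g,p)\colon W\oplus L\to Z$ is surjective, and $\operatorname{Im}Hq=N$ because $HL=0$. Hence $\Phi(\ker q,\,W\oplus L)\cong(N,P)$.

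**Full.** Let $\varphi\colon\Phi(X,Y)\to\Phi(X',Y')$ be a morphism. By Lemma 1(b), $\varphi=Hg$ for some $g\colon Z\to Z'$. We have

$$\operatorname{Im}H(gq)=\varphi(\operatorname{Im}Hq)\subseteq\operatorname{Im}Hq',$$

so Lemma 2 gives $f\colon Y\to Y'$ with $q'f=gq$. Then $f(X)\subseteq X'$ and $\bar f=g$, so $\Phi(f)=\varphi$.

**Kernel.** The functor $\Phi$ kills the objects of $\mathcal W$, since for them $Z$ is zero or free. Conversely, suppose $H\bar f=0$. Choose a surjection $p\colon L\to Y'$ with $L$ free. Lemma 2, applied to the surjection $q'p$, gives $s\colon Z\to L$ with $\bar f=q'ps$. Write

$$f=psq+(f-psq).$$

The first term is the composite $(X,Y)\xrightarrow{sq}(0,L)\xrightarrow{p}(X',Y')$. The second has image in $X'$, because $q'psq=\bar fq=q'f$, so it factors through $(X',X')$. Both $(0,L)$ and $(X',X')$ are direct sums of objects of $\mathcal W$. ∎

## 4. Proof of Theorem 1

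The objects of $\mathcal U\setminus\mathcal W$ are the $([i],[n])$, and those of $\mathcal V\setminus\mathcal W$ are the $([0],[i])$, where $1\le i\le n-1$. Factoring out these objects and their images in Theorem A gives

$$\mathcal S(n)/\mathcal U\simeq\mathcal P/\{(0,P)\},\qquad \mathcal S(n)/\mathcal V\simeq\mathcal P/\{(P,P)\},$$

where $P$ runs through the projective $\Pi$-modules. Now apply Lemma 1(c) to two functors $\mathcal P\to\operatorname{mod}\Pi$.

* **The functor $(N,P)\mapsto N$.** It is dense because every module embeds in a projective. It is full because projectives are injective. It kills the objects $(0,P)$. If it kills $\varphi\colon(N,P)\to(N',P')$, then $\varphi(N)=0$, so $\varphi$ factors through $(0,P')$.

* **The functor $(N,P)\mapsto P/N$.** It is dense because every module is a quotient of a projective. It is full because $P$ is projective. It kills the objects $(P,P)$. If it kills $\varphi\colon(N,P)\to(N',P')$, then $\varphi(P)\subseteq N'$, so $\varphi$ factors through $(P,P)$.

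Hence $\mathcal S(n)/\mathcal U\simeq\operatorname{mod}\Pi$ and $\mathcal S(n)/\mathcal V\simeq\operatorname{mod}\Pi$. For $1\le i,j\le n-1$, the first equivalence sends $([0],[j])$ to $P_j$, and the second sends $([i],[n])$ to $P_{n-i}$. By Lemma 1(a), this identifies the indecomposable projective objects as claimed. ∎

## 5. The functors of Ringel and Zhang

This section is not needed for Theorem 1. Our two equivalences are induced by

$$F(X,Y)=\operatorname{Im}Hq,\qquad G(X,Y)=\operatorname{Cok}Hq .$$

**These are the functors of [RZ].** Put $E=[1]\oplus\dots\oplus[n]$. For a map $h$ of $\Lambda$-modules, let $\alpha(h)=\operatorname{Cok}\operatorname{Hom}_\Lambda(E,h)$, a module over $\operatorname{End}(E)^{\mathrm{op}}$. Let $\delta$ factor out the submodule generated by the component at $[n]$. The functors of [RZ] send $(X,Y)$ to $\delta\alpha(X\hookrightarrow Y)$ and to $\delta\alpha(q)$. The arrows of $\Pi$ act by precomposition with the projections $[j+1]\to[j]$ and the inclusions $[j-1]\to[j]$, $1\mapsto x$.

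Evaluation at $1$ identifies $\operatorname{Hom}_\Lambda([j],Z)$ with $K_jZ$. The arrows then act by inclusion and by $x$, as in Section 2.

The $j$-th component of $\alpha(X\hookrightarrow Y)$ is $K_jY/K_jX\cong q(K_jY)$. The $n$-th component is $Z$. It generates $x^{n-j}Z$ in the $j$-th component, because the maps $[j]\to[n]$ send $1$ to the multiples of $x^{n-j}$. So $\delta\alpha(X\hookrightarrow Y)$ has components $q(K_jY)/x^{n-j}Z$, and it is $F(X,Y)$.

The $j$-th component of $\alpha(q)$ is $K_jZ/q(K_jY)$, which is zero for $j=n$. So $\delta\alpha(q)=\alpha(q)=G(X,Y)$. All these identifications are natural.

**The index is $2n$.** By Section 4, $F$ and $G$ are full and dense, and their kernels are generated by the objects of $\mathcal U$ and $\mathcal V$ respectively. In the language of [RZ], they are objective. If $F$ kills an indecomposable pair, then the identity of that pair factors through a direct sum of objects of $\mathcal U$. By Krull–Schmidt, the pair is isomorphic to one of the $2n$ objects of $\mathcal U$, which are indecomposable and pairwise non-isomorphic. The same holds for $G$ and $\mathcal V$. Thus each functor kills exactly $2n$ indecomposables.

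**The functors differ by a syzygy.** By definition there is a natural exact sequence

$$0\to F(X,Y)\to H(Y/X)\to G(X,Y)\to0, \tag{3}$$

and its middle term is projective. Hence $\pi F\cong\Omega\pi G$, where $\pi\colon\operatorname{mod}\Pi\to\underline{\operatorname{mod}}\,\Pi$ is the projection to the stable category and $\Omega$ is the syzygy functor. This is [RZ, Theorem 2].
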